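\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}

\newtheorem{defi}{\indent Definition}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Heap-ordered forests, permutations\\[1mm] and a geometric series}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize
Foissy and Unterberger proved that summing over linear extensions is a Hopf algebra isomorphism from heap-ordered forests to permutations, and that it lifts the projection of the Connes--Kreimer algebra onto the shuffle algebra. We give a short proof. In degree $n$, the map consists of $n$ copies of the map in degree $n-1$, followed by the geometric series of a nilpotent operator, so it is invertible by induction. The explicit inverse and the universality of Fourier normal ordering follow.
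\end{quote}

\noindent{\bf Keywords:} heap-ordered forests, linear extensions, free quasi-symmetric functions, shuffle algebra, rough paths.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 05C05, 16T30, 60L70

\tableofcontents

\section*{Introduction}

Take three smooth functions $\Gamma_1,\Gamma_2,\Gamma_3$, and integrate $d\Gamma_1(x_1)\,d\Gamma_2(x_2)\,d\Gamma_3(x_3)$ over the part of $[s,t]^3$ where $x_1>x_2$ and $x_1>x_3$. These inequalities describe a tree, with root $1$ and leaves $2$, $3$. Cutting the domain into simplices gives two ordinary iterated integrals:
$$\int_{x_1>x_2,\ x_1>x_3}=\int_{x_1>x_2>x_3}+\int_{x_1>x_3>x_2}.$$
They are indexed by the words $123$ and $132$, the {\em linear extensions} of the tree. In the same way, any forest $F$ on $\{1,\ldots,n\}$ gives a sum $\Theta(F)$ of permutations.

The main theorem of L. Foissy and J. Unterberger \cite{FU} is that {\em $\Theta$ is a morphism of graded Hopf algebras from ordered forests to $\FQSym$, whose restriction to heap-ordered forests is an isomorphism, and whose decorated version lifts the projection of the Connes--Kreimer algebra onto the shuffle algebra}. Their motivation was the construction of rough paths by Fourier normal ordering \cite{U}.

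The substance of the theorem is bijectivity. In \cite[\S3.2]{FU}, the heap-ordered forests are first counted. An induction along the lexicographic order, with local surgery on forests, then shows that every permutation is the greatest linear extension of one of them. Foissy \cite[\S4.4]{F} later obtained surjectivity from two rewriting rules on the larger class of labelled posets. The linear statement can also be seen as a case of the no-broken-circuit basis theorem of Varchenko and Gel'fand \cite{VG}, reproved with Gr\"obner techniques in \cite{DB}, because heap-ordered forests are the no-broken-circuit sets of the complete graph \cite{HMS}. Closest to this text is Unterberger's algorithm \cite[\S1.2]{U}, recalled in \cite[\S4.2]{FU}. It reorders an iterated integral by Fubini's theorem, writes each of the $n$ integrals as a difference, and expands the result into forests. Read combinatorially, it also proves surjectivity, to be completed by the dimension count.

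We replace these arguments by one identity:
$$\Theta\circ g_p=(\Id+N+\cdots+N^{n-1})\circ\iota_p\circ\Theta.$$
Here $g_p$ grafts the vertex $n$ on $p$, the map $\iota_p$ inserts the letter $n$ just after $p$, and $N$ moves $n$ one place to the right. The identity only says that $n$ may stand anywhere after its parent. Since the series has inverse $\Id-N$, it gives injectivity and surjectivity together. No order on permutations, leading term, rewriting procedure or dimension count is needed. Grafting and insertion are the classical recursive constructions of heap-ordered forests and of permutations. Our contribution is the factorization relating them, which we have not found in the literature. The operator $\Id-N$ may be viewed as a discrete form of Unterberger's difference of two integrals.

Sections 1 and 2 contain the definitions. The theorem is the union of Propositions \ref{morphism}, \ref{iso} and \ref{square}, proved in sections 3 and 4. The first of these is the standard argument on linear extensions, valid for all labelled posets \cite{MR2}, which we write out in full. Section 5 is not needed for the theorem; it recovers the application to formal rough paths given in \cite{FU}.

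\medskip
{\bf Remark.} Scalars lie in any commutative ring $K$, except in section 5, where they are real or complex. We write $[n]=\{1,\ldots,n\}$ and fix a set $D$ of decorations; in \cite{FU}, $D=[d]$.

\section{Words and rooted forests}

\subsection{Shuffles of words}

The {\em shuffle} $u\shuffle v$ of two words is the sum of all their interleavings. The {\em deconcatenation} of a word $w$ is $\Delta(w)=\sum_{w=uv}u\otimes v$. For example, with $\emptyset$ the empty word:
$$ab\shuffle c=abc+acb+cab,\qquad \Delta(ab)=\emptyset\otimes ab+a\otimes b+ab\otimes\emptyset.$$
With these operations, the words with letters in $D$ form a basis of the shuffle Hopf algebra $\Sh^D$.

A {\em listing} of a finite set $V$ is a word in the alphabet $V$ using each letter exactly once. If $u$ and $v$ are listings of disjoint sets $U$ and $V$, then $u\shuffle v$ is the sum of the listings of $U\cup V$ which restrict to $u$ and $v$.

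\subsection{Cuts of rooted forests}

Let $F$ be a rooted forest on a finite vertex set $V$. For $R\subseteq V$, let $F|_R$ be the induced forest; a vertex which loses its parent becomes a root. We call $R$ a {\em root part} if no vertex of $R$ has its parent outside $R$. The root parts, which include $\emptyset$ and $V$, are the lower sides of the admissible cuts of $F$. Put
\begin{equation}\label{cuts}
\Delta(F)=\sum_{R\ \text{root part}}F|_R\otimes F|_{V\setminus R}.
\end{equation}
This is coassociative, as both iterates are sums over the maps $V\to\{1,2,3\}$ which weakly increase from parent to child. It is multiplicative for disjoint union, as a root part of $F\cup G$ is the union of a root part of $F$ and one of $G$. So the isomorphism classes of forests with a decoration $\ell:V\to D$ form a basis of a connected graded bialgebra, hence of a Hopf algebra. This is the Connes--Kreimer algebra $\h^D$ \cite{CK}.

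\section{Ordered forests and permutations}

To {\em standardize} a totally ordered set with $n$ elements is to rename them $1,\ldots,n$ in increasing order. To {\em shift} $[l]$ by $k$ is to rename each $j$ as $k+j$.

\subsection{Hopf algebras of ordered and heap-ordered forests}

\begin{defi}
An ordered forest of degree $n$ is a rooted forest on $[n]$. It is heap-ordered \cite{GL} if each vertex which is not a root is greater than its parent.
\end{defi}

We denote an ordered forest by its sequence of parents $\langle p_1,\ldots,p_n\rangle$, with $p_j=0$ if $j$ is a root. For example, the tree of the introduction is $\langle0,1,1\rangle$.

The product $FG$ is the disjoint union, after shifting $G$ by the degree of $F$. The coproduct is (\ref{cuts}), with both factors standardized. As in section 1.2, this gives a graded Hopf algebra $\h_o$. Both operations preserve the heap condition, so the heap-ordered forests span a Hopf subalgebra $\h_{ho}=\bigoplus_n\h_{ho}(n)$.

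\subsection{The Malvenuto--Reutenauer Hopf algebra}

We identify $\sigma\in\Sigma_n$ with the listing $\sigma(1)\ldots\sigma(n)$ of $[n]$. Permutations form a basis of the Hopf algebra $\FQSym=\bigoplus_n\FQSym(n)$ of \cite{MR1}. The product of $\sigma$ and $\tau$ is their shuffle, after shifting $\tau$ by the degree of $\sigma$. The coproduct is deconcatenation, with both factors standardized.

The decorated versions $\h_o^D$, $\h_{ho}^D$ and $\FQSym^D$ have as bases the pairs $(F,\ell)$ or $(\sigma,\ell)$, with $\ell:[n]\to D$. Their operations are the same, each vertex or letter keeping its decoration when it is renamed.

\section{From forests to permutations}

\subsection{The Hopf algebra morphism}

\begin{defi}[linear extensions]
For a rooted forest $F$ on a finite set $V$, let $S_F$ be the set of listings of $V$ in which every parent precedes its children, and put
$$\Theta(F)=\sum_{w\in S_F}w.$$
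\end{defi}

For $V=[n]$, these listings are the forest-order-preserving symmetries of \cite{FU}. Note that $\Theta$ commutes with any renaming of the vertices.

\begin{prop}\label{morphism}
The map $\Theta:\h_o\to\FQSym$ is a morphism of graded Hopf algebras.
\end{prop}

\begin{proof}
We first compute without renaming anything. Let $F$ and $G$ have disjoint vertex sets. A listing of their union is in $S_{F\cup G}$ if and only if its two restrictions are in $S_F$ and $S_G$. Thus
\begin{equation}\label{product}
\Theta(F\cup G)=\Theta(F)\shuffle\Theta(G).
\end{equation}
Let $F$ have vertex set $V$, and let $u,v$ be listings of $R$ and $V\setminus R$. Then $uv\in S_F$ if and only if $u\in S_{F|_R}$, $v\in S_{F|_{V\setminus R}}$, and no letter of $u$ has its parent in $v$. Thus
\begin{equation}\label{coproduct}
\sum_{uv\in S_F}u\otimes v=\sum_{R\ \text{root part}}\Theta(F|_R)\otimes\Theta(F|_{V\setminus R}).
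\end{equation}
Shifting in (\ref{product}) and standardizing in (\ref{coproduct}) show that $\Theta$ respects the product and the coproduct. It preserves the degree, the unit and the counit, and a bialgebra morphism between Hopf algebras always commutes with the antipodes.
\end{proof}

\subsection{Bijectivity on heap-ordered forests}

{\bf Notations.} For $0\le p<n$, we define three linear maps.
\begin{itemize}
\item $g_p:\h_{ho}(n-1)\to\h_{ho}(n)$ adds the vertex $n$ as a child of $p$, or as a new root if $p=0$.
\item $\iota_p:\FQSym(n-1)\to\FQSym(n)$ inserts the letter $n$ just after the letter $p$, or in front if $p=0$.
\item $N:\FQSym(n)\to\FQSym(n)$ moves the letter $n$ one place to the right, and kills the permutations ending with $n$. Hence $N^n=0$.
\end{itemize}

\begin{prop}\label{iso}
The map $\Theta:\h_{ho}\to\FQSym$ is an isomorphism of graded Hopf algebras.
\end{prop}

\begin{proof}
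We prove bijectivity by induction on the degree $n$, starting from $\Theta(\emptyset)=\emptyset$. In a heap-ordered forest on $[n]$, the vertex $n$ has no child, so the forest is $g_pF$ for exactly one pair $(p,F)$. Likewise, each permutation of $[n]$ is $\iota_p\sigma$ for exactly one pair $(p,\sigma)$.

The linear extensions of $g_pF$ are obtained, once each, by inserting $n$ in a linear extension of $F$ anywhere after $p$ (anywhere at all if $p=0$). That is,
\begin{equation}\label{key}
\Theta(g_pF)=(\Id+N+\cdots+N^{n-1})\,\iota_p\Theta(F).
\end{equation}
By induction the $\Theta(F)$ form a basis of $\FQSym(n-1)$, so the $\iota_p\Theta(F)$ form a basis of $\FQSym(n)$. The operator in parentheses has inverse $\Id-N$. Hence $\Theta$ sends the basis $(g_pF)_{p,F}$ to a basis.
\end{proof}

For example, if $F=\langle0,1,2\rangle$ and $p=1$, then $\Theta(F)=123$ and (\ref{key}) reads
$$\Theta\langle0,1,2,1\rangle=(\Id+N+N^2+N^3)(1423)=1423+1243+1234.$$

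\subsection{The inverse map}

Let $w\in\Sigma_{n-1}$ and $0\le p<n$. Let $q$ be the letter following $p$ in the word $0w\infty$, and put $g_\infty=0$, $\iota_\infty=0$. Then $\iota_qw=N\iota_pw$, so (\ref{key}) gives
$$\Theta(g_p-g_q)\Theta^{-1}(w)=(\Id+N+\cdots+N^{n-1})(\Id-N)\,\iota_pw=\iota_pw.$$
By iteration, for any $\sigma\in\Sigma_n$,
\begin{equation}\label{inverse}
\Theta^{-1}(\sigma)=(g_{p_n}-g_{q_n})\cdots(g_{p_1}-g_{q_1})\,\emptyset,
\end{equation}
where $p_j$ and $q_j$ are the left and right neighbours of $j$ in $0\sigma\infty$ once $j+1,\ldots,n$ have been erased. For example:
\begin{align*}
\Theta^{-1}(231)&=(g_2-g_1)(g_0-g_1)g_0\,\emptyset\\
&=\langle0,0,2\rangle-\langle0,0,1\rangle-\langle0,1,2\rangle+\langle0,1,1\rangle.
\end{align*}
Formula (\ref{inverse}) is the expansion produced by the algorithm of \cite{U}. Following \cite{FU}, we write $\T^\sigma=\Theta^{-1}(\sigma^{-1})$. By Proposition \ref{iso}, the $\T^\sigma$ multiply and comultiply as the $\sigma^{-1}$ do in $\FQSym$.

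\section{The commuting square}

For a listing $w=w_1\ldots w_n$, write $\ell(w)=\ell(w_1)\ldots\ell(w_n)$. The decorated version of $\Theta$ and the natural projection $\theta^D:\h^D\to\Sh^D$ are
$$\Theta^D(F,\ell)=\sum_{\sigma\in S_F}(\sigma,\ell),\qquad \theta^D(F,\ell)=\sum_{w\in S_F}\ell(w).$$
Let $\pi_{ho}$ forget the numbering of a decorated forest, and let $\pi_\Sigma(\sigma,\ell)=\ell(\sigma)$.

\begin{prop}\label{square}
The following is a commuting square of surjective Hopf algebra morphisms, and $\Theta^D$ is an isomorphism:
$$\begin{CD}
\h_{ho}^D @>{\Theta^D}>> \FQSym^D\\
@V{\pi_{ho}}VV @VV{\pi_\Sigma}V\\
\h^D @>>{\theta^D}> \Sh^D
\end{CD}$$
\end{prop}

\begin{proof}
The square commutes by definition. In (\ref{product}) and (\ref{coproduct}), attach to each letter its decoration, or replace it by its decoration: this shows that $\Theta^D$ and $\theta^D$ are morphisms. The vertical maps are morphisms because shifting and standardizing change only the names, which these maps forget. For each fixed $\ell$, the map $\Theta^D$ is that of Proposition \ref{iso}, so it is bijective. Every forest has a heap-order (number its vertices by increasing depth), and every word is some $\ell(1\ldots n)$. So the vertical maps are onto, and therefore $\theta^D$ is too.
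\end{proof}

This completes the proof of the theorem.

\section{Application to Fourier normal ordering}

As in \cite[\S5]{FU}, only the algebraic properties of rough paths are considered here, and not H\"older estimates.

For each finite set $V$, let $M(V)$ be a space of measures or distributions on $\R^V$ whose Fourier transforms $\hat\mu$ are functions, with $M(\emptyset)=K$. A total order $\prec$ on $V$ defines a {\em sector}, the set of $\xi\in\R^V$ such that $|\xi_u|<|\xi_v|$ whenever $u\prec v$. We assume, as the construction of \cite{FU} requires, that these spaces are stable under renaming variables, taking tensor products, and cutting $\hat\mu$ off to a sector. The sectors partition $\R^V$ up to a null set, which gives the {\em measure splitting} $M(V)=\bigoplus_\prec M_\prec$.

For a forest $F$ on $V$, let $M_F$ be the sum of the $M_\prec$ over the orders for which $F$ is heap-ordered. Thus $\mu\in M_F$ when $\hat\mu(\xi)$ vanishes unless $|\xi_v|$ increases from parent to child. In particular $M_F\otimes M_G\subseteq M_{F\cup G}$.

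\begin{defi}
A word functional is a family of scalars $\chi(\mu,w)$, where $w$ is a listing of a finite set $V$ and $\mu\in M(V)$. A forest functional is a family of scalars $\phi(\mu,F)$, where $\mu\in M_F$. Both are required to be linear in $\mu$ and invariant under renaming of $V$, and are extended linearly in the second argument. They are called characters if they take the value $1$ at $(1,\emptyset)$ and satisfy, for disjoint vertex sets,
$$\chi(\mu\otimes\nu,u\shuffle v)=\chi(\mu,u)\chi(\nu,v),\qquad
\phi(\mu\otimes\nu,F\cup G)=\phi(\mu,F)\phi(\nu,G).$$
\end{defi}

In \cite{FU}, $\phi$ is given on heap-ordered forests, and is assumed invariant under forest-order-preserving symmetries. This is the same notion, since that assumption says that the choice of heap-order does not matter.

For $\mu\in M([n])$ and $\sigma\in\Sigma_n$, let $\mu^\sigma$ be the component of $\mu$ for the order $\sigma(1)\prec\cdots\prec\sigma(n)$, with each variable $\sigma(j)$ renamed $j$.

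\begin{prop}\label{fno}
The relation
\begin{equation}\label{restriction}
\phi(\mu,F)=\chi(\mu,\Theta(F)),\qquad\mu\in M_F,
\end{equation}
is a bijection between word functionals and forest functionals, under which $\chi$ is a character if and only if $\phi$ is. One recovers $\chi$ by Fourier normal ordering:
\begin{equation}\label{normal}
\chi(\mu,1\ldots n)=\sum_{\sigma\in\Sigma_n}\phi(\mu^\sigma,\T^\sigma).
\end{equation}
\end{prop}

\begin{proof}
Fix an order $\prec$ on $V$. By Proposition \ref{iso}, the $\Theta(F)$, for $F$ heap-ordered with respect to $\prec$, form a basis of the span of the listings of $V$. So, given $\phi$, relation (\ref{restriction}) has exactly one solution $\chi$ on each $M_\prec$, hence on $M(V)$. By uniqueness, this solution is invariant under renaming. Renaming $\sigma(j)$ as $j$ turns the listing $1\ldots n$ into $\sigma^{-1}=\Theta(\T^\sigma)$, which gives (\ref{normal}).

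By (\ref{product}), multiplicativity of $\phi$ means that
$$\chi(\mu\otimes\nu,\Theta(F)\shuffle\Theta(G))=\chi(\mu,\Theta(F))\,\chi(\nu,\Theta(G))$$
for $\mu\in M_F$ and $\nu\in M_G$. This holds if $\chi$ is multiplicative. Conversely, take $\mu\in M_\prec$ and $\nu\in M_{\prec'}$. Then $\Theta(F)$ and $\Theta(G)$ run through bases, so $\chi$ is multiplicative by multilinearity.
\end{proof}

Now let $\Gamma=(\Gamma_1,\ldots,\Gamma_d)$ be a path with $d\Gamma_i\in M([1])$. Let $(\phi^t)_{t\in\R}$ be forest characters such that $\phi^t(d\Gamma_i,\langle0\rangle)-\phi^s(d\Gamma_i,\langle0\rangle)=\Gamma_i(t)-\Gamma_i(s)$, and define $\chi^t$ by (\ref{normal}). For a word $a=a_1\ldots a_n$, put
$$\mu_a=d\Gamma_{a_1}\otimes\cdots\otimes d\Gamma_{a_n},\qquad \chi^t_\Gamma(a)=\chi^t(\mu_a,1\ldots n).$$
By renaming, $\chi^t(\mu_a,\sigma)=\chi^t_\Gamma(a_{\sigma(1)}\ldots a_{\sigma(n)})$, so $\chi^t_\Gamma$ is a character of $\Sh^{[d]}$. These characters form a group under convolution, in which inversion is composition with the antipode $S$. Hence the characters
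$$J^{ts}=\chi^t_\Gamma*(\chi^s_\Gamma\circ S)$$
satisfy $J^{ts}=J^{tu}*J^{us}$ and $J^{ts}(i)=\Gamma_i(t)-\Gamma_i(s)$: they are a formal rough path over $\Gamma$. Moreover, by Proposition \ref{fno}, every word character comes from a unique forest character. This is the universality asserted in \cite{FU}.

Finally, $J^{ts}$ is also computed in \cite{FU} by a convolution of forest functionals, defined frequency by frequency. For this to make sense, suppose that
$$\phi^t(\mu,F)=\int\hat\mu(\xi)\,k^t(F,\xi)\,d\xi,$$
with absolute convergence, where $k^t$ is a linear form on the algebra $\h^\R$ of forests decorated by frequencies. Then $\phi^t*(\phi^s\circ S)$ denotes the functional with kernel $k^t*(k^s\circ S)$.

Let $C\subseteq\h^\R$ be spanned by the forests whose frequencies have distinct moduli, increasing from parent to child. Numbering the vertices by increasing modulus and applying Proposition \ref{iso}, we see that $\theta^\R$ maps $C$ bijectively onto the span of the words $\xi=\xi_1\ldots\xi_n$ with distinct moduli. The preimage of $\xi$ is $\T_\xi=\pi_{ho}(\T^\sigma,\xi\circ\sigma)$, where $|\xi_{\sigma(1)}|<\cdots<|\xi_{\sigma(n)}|$. By (\ref{normal}), $\chi^t(\cdot,1\ldots n)$ has kernel $h^t(\xi)=k^t(\T_\xi)$, so $k^t=h^t\circ\theta^\R$ on $C$. The coproduct and the antipode only cut edges, so $\Delta(C)\subseteq C\otimes C$ and $S(C)\subseteq C$. As $\theta^\R$ is a Hopf algebra morphism,
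$$\big(h^t*(h^s\circ S)\big)(\xi)=\big(k^t*(k^s\circ S)\big)(\T_\xi).$$
Integrate against $\hat\mu_a$. Each term on the left factors by Fubini's theorem, and we obtain the second expression of \cite{FU}:
$$J^{ts}(a)=\sum_{\sigma\in\Sigma_n}\big(\phi^t*(\phi^s\circ S)\big)(\mu_a^\sigma,\T^\sigma).$$

\end{document}
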